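\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}_d}

\begin{document}

\title[Random walks on tori and normal numbers: a short proof]
{A short proof of the Dayan--Ganguly--Weiss theorem on random walks
on tori and normal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
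Dayan, Ganguly and Weiss showed that a random walk on $\TT^d$, driven by
finitely many expanding affine maps with commuting linear parts, has no
stationary measure other than Haar measure, provided the translations
satisfy an irrationality condition. We give a short deterministic proof,
based on a maximum principle in frequency space. It shows that the law of
the walk converges to Haar measure uniformly in the starting point, and it
works under a weaker condition, which is also necessary. A second moment
estimate then recovers, in full generality, their theorem on the
equidistribution of orbits of typical points in self-affine sets.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of a theorem of
Dayan, Ganguly and Weiss \cite{DGW} on stationary measures for expanding
affine maps of a torus, and of its application to digital expansions of
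points in fractals. The idea is to move through the frequencies greedily,
always passing to the largest Fourier coefficient available. Along such a
path the triangle inequality is asymptotically an equality, and this forces
a rational relation among the translation parts.

\subsection{Random walks on tori}\label{subsec:walks}

Let $\TT^d\df\RR^d/\ZZ^d$, with Haar probability measure $\lambda$. A square
matrix is \emph{expanding} if it has no complex eigenvalue in the closed
unit disc. Throughout the paper $D_1,\dots,D_n$ are commuting expanding
$d\times d$ integer matrices, $\alpha_1,\dots,\alpha_n\in\RR^d$, and
\[
h_i(x)\df D_ix+\alpha_i .
\]
We let $h_i$ act on both $\RR^d$ and $\TT^d$. Fix $p_1,\dots,p_n>0$ with sum
$1$, and put $\mu\df\sum_ip_i\delta_{h_i}$. The Markov operator of the
corresponding random walk is
\[
P\varphi\df\sum_{i=1}^np_i\,\varphi\circ h_i,\qquad\varphi\in C(\TT^d),
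\]
and a Borel probability measure $\nu$ on $\TT^d$ is \emph{$\mu$-stationary}
if $\int P\varphi\,d\nu=\int\varphi\,d\nu$ for all $\varphi$.

For walks generating large groups of toral automorphisms, stationary
measures were classified by Bourgain, Furman, Lindenstrauss and Mozes
\cite{BFLM} and by Benoist and Quint \cite{BQ}. Affine walks with such
linear parts were studied by He, Lakrec and Lindenstrauss \cite{HLL}, and
Frisch and Vigdorovich \cite{FV} recently found an elementary approach to
the linear case. In our setting the linear parts commute, and rigidity comes
from the vectors
\[
c_{ij}\df(\Id-D_i)\alpha_j-(\Id-D_j)\alpha_i ,
\]
which satisfy $h_j\circ h_i=h_i\circ h_j+c_{ij}$. The main theorem of
\cite{DGW} is the following.

\begin{thm}[Dayan--Ganguly--Weiss]\label{thm:main}
Suppose that
\begin{equation}\label{eq:irr}
\text{no proper closed subgroup of $\TT^d$ contains all the $c_{ij}$,
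$1\le i,j\le n$.}
\end{equation}
Then $\lambda$ is the only $\mu$-stationary measure on $\TT^d$.
\end{thm}

Equip $B\df\{1,\dots,n\}^{\mathbb N}$ with the product measure
$\beta\df(p_1,\dots,p_n)^{\otimes\mathbb N}$ and the left shift $T$. Given
$x\in\TT^d$ and $b=(b_1,b_2,\dots)\in B$, the trajectory of $x$ is
\begin{equation}\label{eq:walk}
X_0\df x,\qquad X_m\df h_{b_m}(X_{m-1}).
\end{equation}

\begin{cor}[Dayan--Ganguly--Weiss]\label{cor:traj}
Suppose \eqref{eq:irr} holds, and fix any $x\in\TT^d$. Then $(X_m)$ is
$\beta$-almost surely equidistributed with respect to $\lambda$.
\end{cor}

At no extra cost, our argument gives a stronger conclusion than
Theorem~\ref{thm:main} from a weaker hypothesis, and that hypothesis turns
out to be optimal. For a word $w=i_1\dots i_m$ in the letters $1,\dots,n$,
write $D_w\df D_{i_1}\cdots D_{i_m}$. The empty word is allowed and gives
$\Id$.

\begin{thm}\label{thm:sharp}
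The following are equivalent.
\begin{enumerate}
\item[(a)] No proper closed subgroup of $\TT^d$ contains all the vectors
$D_wc_{ij}$, where $w$ is a word and $1\le i,j\le n$.
\item[(b)] For every $\varphi\in C(\TT^d)$, the functions $P^m\varphi$
converge uniformly to $\int\varphi\,d\lambda$.
\item[(c)] $\lambda$ is the only $\mu$-stationary measure on $\TT^d$.
\end{enumerate}
\end{thm}

Since \eqref{eq:irr} implies (a), Theorem~\ref{thm:main} is contained in the
implication (a)$\Rightarrow$(c).

\subsection{Normal numbers in self-similar sets}

\subsubsection{Attractors and Bernoulli measures}
Let $D$ be an expanding $d\times d$ integer matrix, and consider the
iterated function system $\Phi=\{f_1,\dots,f_n\}$ given by
\begin{equation}\label{eq:ifs}
f_i(x)=D^{-r_i}x+t_i,\qquad r_i\in\{1,2,\dots\},\quad t_i\in\RR^d .
\end{equation}
The norms of the matrices $D^{-m}$ decay exponentially, so the limit
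\[
\pi_\Phi(b)\df\lim_{m\to\infty}f_{b_1}\circ\dots\circ f_{b_m}(0)
\]
exists uniformly in $b\in B$. Thus $\pi_\Phi$ is continuous, and
$\pi_\Phi(b)=f_{b_1}(\pi_\Phi(Tb))$. Its image $K$ is the \emph{attractor}
of $\Phi$. The \emph{$\Phi$-Bernoulli measures} on $K$ are the measures
$(\pi_\Phi)_*\beta$, for all choices of positive weights $p_i$.

\subsubsection{Normal numbers}
A real number $x$ is \emph{normal} to an integer base $D\ge2$ if $(D^mx)$ is
equidistributed modulo $1$. The study of normality inside Cantor sets goes
back to Cassels \cite{Cassels} and Schmidt \cite{Schmidt}. Hochman and
Shmerkin \cite{HS} proved, under a separation condition, that typical points
of a self-similar set are normal to base $D$ when some contraction ratio is
multiplicatively independent of $D$. Algom, Baker and Shmerkin \cite{ABS}
removed the separation condition. The systems \eqref{eq:ifs} have no such
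independence, and they are the subject of the second result of \cite{DGW}
that we reprove.

\begin{thm}[Dayan--Ganguly--Weiss]\label{thm:normal}
Let $\Phi$ be as in \eqref{eq:ifs}, and suppose that \eqref{eq:irr} holds
for $D_i=D^{r_i}$ and $\alpha_i=D^{r_i}t_i$. Then, with respect to any
$\Phi$-Bernoulli measure, almost every $x\in K$ has an orbit $(D^mx)_m$
which is equidistributed in $(\TT^d,\lambda)$.
\end{thm}

For instance, the middle-thirds Cantor set dilated by an irrational $\gamma$
is the attractor of $\{x/3,\,(x+2\gamma)/3\}$. Here $c_{12}=-4\gamma$, so
its typical points are normal to base $3$. Our proofs of
Corollary~\ref{cor:traj} and Theorem~\ref{thm:normal} need only condition
(a) in place of \eqref{eq:irr}.

\subsection{Earlier proofs and sources}

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} in this
generality is the original one. It uses Furstenberg's limit measures, an
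almost sure invariance property of the limit set of a random trajectory, and
a lemma saying that the accumulation points of the sequences
$D_{b_1}\cdots D_{b_m}c_{ij}$ almost surely generate a dense subgroup.
Corollary~\ref{cor:traj} is then obtained from Breiman's law of large
numbers. Theorem~\ref{thm:normal} is obtained from equidistribution theorems
of Simmons and Weiss \cite{SW}, with a cyclic extension, a two-sided shift
and a reweighting argument to handle unequal $r_i$. We use none of these.
Our proof of Theorem~\ref{thm:main} involves no random trajectories, and
needs only the triangle inequality, linear algebra and the density of
trigonometric polynomials.

Manai \cite[\S2.1]{Manai} recently gave a streamlined proof in a special
case, in which $d=1$ and all the $D_i$ are equal. There stationarity relates
each Fourier coefficient to a single other one, and iteration produces a
product which tends to zero. For distinct $D_i$ there is no such product.
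What we add is a substitute for it, namely the inequality of
Lemma~\ref{lem:max}, followed along a greedy path, with steps long enough to
detect a whole invariant lattice of frequencies.

Several ingredients are borrowed. The exchange of two adjacent letters
\eqref{eq:swap} is from \cite{DGW}, and so is the identity \eqref{eq:orbit},
which adapts an idea of \cite{SW}. Grouping words with the same linear part
is common in work on Fourier decay of self-similar measures, see e.g.\
\cite{BB}. Lemma~\ref{lem:round} is a form of the classical rounding argument
from the theory of Pisot numbers \cite[Chap.~I]{Salem}, and expansion is
used for the same purpose in \cite[\S3]{DGW}. Finally,
Proposition~\ref{prop:lln} is proved by the familiar device of comparing an
orbit with its conditional expectations, see \cite{HS}, \cite[\S2]{Algom}
and \cite[\S2.1]{Manai}.

\section{Preliminaries}

\subsection{Words and characters}

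Points of $\RR^d$ are written as columns and frequencies $k\in\ZZ^d$ as rows.
We put $e_k(x)\df\exp(2\pi\sqrt{-1}\,kx)$, and $\|\cdot\|$ is the supremum
norm on $C(\TT^d)$. For a word $w=i_1\dots i_m$, of length $|w|=m$, let
\[
h_w\df h_{i_1}\circ\dots\circ h_{i_m},\qquad
\alpha_w\df h_w(0)\in\RR^d,\qquad p_w\df p_{i_1}\cdots p_{i_m}.
\]
Then $h_w(x)=D_wx+\alpha_w$, and therefore
\begin{equation}\label{eq:expand}
P^Le_k=\sum_{|v|=L}p_v\,e_k(\alpha_v)\,e_{kD_v}.
\end{equation}
Since $h_j\circ h_i=h_i\circ h_j+c_{ij}$, two words of the form $v=w\,ij\,w'$
and $v'=w\,ji\,w'$ satisfy
\begin{equation}\label{eq:swap}
p_{v'}=p_v,\qquad D_{v'}=D_v,\qquad\alpha_{v'}=\alpha_v+D_wc_{ij}.
\end{equation}

\subsection{Commuting expanding matrices}

\begin{lem}\label{lem:round}
Let $A_1,A_2,\dots$ be taken from a finite set $\mathcal A$ of commuting
expanding $d\times d$ integer matrices. Let $\Lambda$ be a nonzero subgroup
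of $\ZZ^d$ with $\Lambda A\subseteq\Lambda$ for all $A\in\mathcal A$, and let
$c\in\RR^d$. If
\[
\ell A_1\cdots A_mc\underset{m\to\infty}{\longrightarrow}0\pmod 1
\qquad\text{for every }\ell\in\Lambda,
\]
then $\ell c\in\QQ$ for every $\ell\in\Lambda$.
\end{lem}

\begin{proof}
Let $Q$ be a matrix whose rows form a $\ZZ$-basis of $\Lambda$. For
$A\in\mathcal A$ we have $QA=\tilde AQ$, where the integer matrix $\tilde A$
represents the restriction of $A$ to the span of $\Lambda$. In particular
the matrices $\tilde A$ commute and are expanding.

The vectors $y_m\df QA_1\cdots A_mc$ satisfy $y_m=\tilde A_my_{m-1}$. By
hypothesis $y_m=z_m+\varepsilon_m$, with $z_m$ integral and
$\varepsilon_m\to0$. The vector
\[
\varepsilon_m-\tilde A_m\varepsilon_{m-1}=\tilde A_mz_{m-1}-z_m
\]
is integral and tends to $0$, so there is $M$ with
$\varepsilon_m=\tilde A_m\varepsilon_{m-1}$ for all $m>M$. Take a complex
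basis in which all the $\tilde A$ are upper triangular. If
$\varepsilon_M\ne0$, its last nonzero coordinate is multiplied by an
eigenvalue at each later step, and so cannot tend to $0$. Hence
$\varepsilon_M=0$, and $Qc=y_0=(\tilde A_M\cdots\tilde A_1)^{-1}z_M$ has
rational entries.
\end{proof}

\section{Random walks on tori}

The operator $P$ does not increase the supremum norm, so we may define
\[
u(k)\df\lim_{m\to\infty}\|P^me_k\|\in[0,1],\qquad k\in\ZZ^d.
\]
Our task is to show that $u(k)=0$ for $k\ne0$. We begin with a maximum
principle for $u$, in which the loss is explicit.

\begin{lem}\label{lem:max}
Let $L\ge2$ and $\eta\df2(\min_ip_i)^L$. For all $k\in\ZZ^d$, all $i\ne j$
and all words $w$ with $|w|\le L-2$,
\[
u(k)\le\Bigl(1-\eta\bigl(1-|\cos(\pi kD_wc_{ij})|\bigr)\Bigr)
\max_{|v|=L}u(kD_v).
\]
\end{lem}

\begin{proof}
Choose $w'$ so that the distinct words $v=w\,ij\,w'$ and $v'=w\,ji\,w'$ have
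length $L$. By \eqref{eq:swap}, their two terms in \eqref{eq:expand} combine
into a single multiple of $e_{kD_v}$, with a coefficient of modulus
\[
p_v\,|1+e_k(D_wc_{ij})|=2p_v\,|\cos(\pi kD_wc_{ij})|.
\]
The moduli of the remaining coefficients add up to $1-2p_v$, and
$2p_v\ge\eta$. Now apply $P^m$ to \eqref{eq:expand} with these two terms
combined, use the triangle inequality, and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, and of
{\rm(a)$\Rightarrow$(b)$\Rightarrow$(c)} in Theorem~\ref{thm:sharp}]
Assume (a), and suppose that $u(k)>0$ for some $k\ne0$. Let
$\Lambda\subseteq\ZZ^d$ be the group generated by all the vectors $kD_w$. It
is mapped into itself by every $D_i$. It is also finitely generated, so
there is $L\ge2$ such that the vectors $kD_w$ with $|w|\le L-2$ already
generate it.

Put $\mathcal A\df\{D_v:|v|=L\}$, and define a sequence of frequencies by
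\[
k_0\df k,\qquad k_{m+1}\df k_mA_{m+1},
\]
where $A_{m+1}\in\mathcal A$ is chosen to make $u(k_{m+1})$ as large as
possible. For any $i\ne j$ and $|w|\le L-2$, Lemma~\ref{lem:max} gives
\[
0\le\eta\bigl(1-|\cos(\pi k_mD_wc_{ij})|\bigr)\,u(k_{m+1})
\le u(k_{m+1})-u(k_m).
\]
Thus $u(k_m)$ is nondecreasing and stays in $[u(k),1]$, and so the right
hand side tends to $0$. Since $u(k)>0$, it follows that
$|\cos(\pi k_mD_wc_{ij})|\to1$, that is,
\[
(kD_w)A_1\cdots A_mc_{ij}=k_mD_wc_{ij}\longrightarrow0\pmod 1 .
\]
The sequence $(A_m)$ does not depend on $w$. Taking integer combinations, we
get $\ell A_1\cdots A_mc_{ij}\to0\pmod1$ for every $\ell\in\Lambda$, and
Lemma~\ref{lem:round} yields $\Lambda c_{ij}\subseteq\QQ$.

As $\Lambda$ is finitely generated and $c_{ii}=0$, there is an integer
$q\ge1$ with $q\Lambda c_{ij}\subseteq\ZZ$ for all $i,j$. Then all the
vectors $D_wc_{ij}$ lie in the kernel of the nontrivial character $e_{qk}$,
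contrary to (a).

Hence $\|P^me_k\|\to0$ for every $k\ne0$. Since $P1=1$, this proves (b) for
trigonometric polynomials, and (b) follows in general by uniform
approximation.

Now assume (b). If $\nu$ is $\mu$-stationary, then
$\int\varphi\,d\nu=\int P^m\varphi\,d\nu\to\int\varphi\,d\lambda$ for every
continuous $\varphi$, so $\nu=\lambda$. The measure $\lambda$ is itself
stationary, because each $h_i$ preserves it. This proves (c).
\end{proof}

\subsection{Further remarks}

Nothing in this subsection is needed for the results of \cite{DGW}. We first
show that (a) is necessary, extending the construction given for $d=1$ in
\cite[\S3.1]{DGW}.

\begin{proof}[Proof of {\rm(c)$\Rightarrow$(a)} in Theorem~\ref{thm:sharp}]
Suppose (a) fails. Every proper closed subgroup of $\TT^d$ is annihilated by
a nontrivial character, so there is $k\in\ZZ^d\setminus\{0\}$ with
$kD_wc_{ij}\in\ZZ$ for all $w,i,j$. The closed subgroup
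\[
H\df\{x\in\TT^d:kD_w(\Id-D_1)x\equiv0\ (\mathrm{mod}\ 1)
\text{ for all words }w\}
\]
satisfies $D_jH\subseteq H$ for all $j$, and it is proper because
$\Id-D_1$ is nonsingular. Let $x_0\df(\Id-D_1)^{-1}\alpha_1$. Then
$(\Id-D_1)(h_j(x_0)-x_0)=c_{1j}$, so $h_j(x_0)-x_0\in H$. Consequently each
$h_j$ maps $x_0+H$ into itself. Any weak-* limit point of the averaged laws
of the walk started at $x_0$ is a stationary measure supported on $x_0+H$,
and is therefore different from $\lambda$.
\end{proof}

\begin{example}
Condition (a) is strictly weaker than \eqref{eq:irr}. Take $d=n=2$ and
\[
D_1=D_2=\begin{pmatrix}0&2\\2&0\end{pmatrix},\qquad\alpha_1=0,\qquad
\alpha_2=(\mathbb I_2-D_1)^{-1}\begin{pmatrix}\sqrt2\\0\end{pmatrix}.
\]
All the $c_{ij}$ lie in $\TT\times\{0\}$, while $c_{12}=(\sqrt2,0)^{\top}$
and $D_1c_{12}=(0,2\sqrt2)^{\top}$ generate a dense subgroup of $\TT^2$.
\end{example}

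\begin{rem}
Lemma~\ref{lem:round} and the proof of (a)$\Rightarrow$(b)$\Rightarrow$(c)
use only that all eigenvalues have modulus at least $1$. So
Theorem~\ref{thm:main} remains true under this weaker assumption on the
commuting integer matrices $D_i$.
\end{rem}

\section{Normal numbers in fractals}

Both almost sure statements follow from one proposition. The uniform
convergence in Theorem~\ref{thm:sharp}(b) allows us to prove it by a direct
second moment estimate.

\begin{prop}\label{prop:lln}
Assume {\rm(a)}. Let $x\in\TT^d$, $k\in\ZZ^d\setminus\{0\}$ and $g\in C(B)$,
and let $(X_m)$ be as in \eqref{eq:walk}. Then for $\beta$-a.e.\ $b$,
\[
\frac1N\sum_{m=0}^{N-1}e_k(X_m)\,g(T^mb)
\underset{N\to\infty}{\longrightarrow}0 .
\]
\end{prop}

\begin{proof}
By uniform approximation and scaling, we may assume that $|g|\le1$ and that
$g$ depends only on the first $L_0\ge1$ coordinates. Fix $L\ge L_0$. Write
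$Y_m\df e_k(X_m)g(T^mb)$, and let $\mathcal F_m$ be the $\sigma$-algebra
generated by $b_1,\dots,b_m$. Since $g(T^mb)$ is independent of
$\mathcal F_m$, for $m\ge L$ we have
\begin{equation}\label{eq:cond}
\bigl|\EE(Y_m\mid\mathcal F_{m-L})\bigr|
=\Bigl|(P^Le_k)(X_{m-L})\int g\,d\beta\Bigr|\le\|P^Le_k\|.
\end{equation}

The variable $Z_m\df Y_m-\EE(Y_m\mid\mathcal F_{m-L})$ is bounded by $2$, is
$\mathcal F_{m+L}$-measurable, and has mean zero given $\mathcal F_{m-L}$.
Hence $Z_m$ and $Z_{m'}$ are orthogonal when $|m-m'|\ge2L$, and the sums
$S_N\df\sum_{L\le m<N}Z_m$ satisfy $\EE|S_N|^2\le16LN$. It follows that
$\sum_j\EE|S_{j^2}/j^2|^2<\infty$, so $S_{j^2}/j^2\to0$ almost surely. Since
$|S_N-S_{j^2}|\le4j$ for $j^2\le N<(j+1)^2$, also $S_N/N\to0$ almost surely.
Together with \eqref{eq:cond} this gives
\[
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{m=0}^{N-1}Y_m\Bigr|\le\|P^Le_k\|
\qquad\text{almost surely.}
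\]
By Theorem~\ref{thm:sharp}(b), the right hand side tends to $0$ as
$L\to\infty$.
\end{proof}

Recall Weyl's criterion: a sequence $(x_m)$ in $\TT^d$ is equidistributed
with respect to $\lambda$ if and only if $\sum_{m<N}e_k(x_m)=o(N)$ for each
of the countably many $k\in\ZZ^d\setminus\{0\}$.

\begin{proof}[Proof of Corollary~\ref{cor:traj}]
Take $g=1$ in Proposition~\ref{prop:lln} and apply Weyl's criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let the Bernoulli measure be $(\pi_\Phi)_*\beta$. Consider the walk
\eqref{eq:walk} with $h_i(y)=D^{r_i}(y+t_i)$, started at $X_0=0$. It
satisfies (a) by hypothesis. Write $x=\pi_\Phi(b)$,
$R_m\df r_{b_1}+\dots+r_{b_m}$ and $r\df\max_ir_i$. For all $y,z\in\RR^d$ we
have $D^{r_i}(y+f_i(z))=h_i(y)+z$. Since
$\pi_\Phi(T^mb)=f_{b_{m+1}}(\pi_\Phi(T^{m+1}b))$, induction on $m$ gives
\begin{equation}\label{eq:orbit}
D^{R_m}x=X_m+\pi_\Phi(T^mb)\qquad\text{in }\TT^d .
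\end{equation}

Fix $k\in\ZZ^d\setminus\{0\}$. For $0\le s<r$ define a continuous function on
$B$ by
\[
g_s(b)\df\mathbf 1_{\{s<r_{b_1}\}}\;e_{kD^s}(\pi_\Phi(b)).
\]
Each integer $j$ with $0\le j<R_N$ can be written in exactly one way as
$j=R_m+s$, with $0\le m<N$ and $0\le s<r_{b_{m+1}}$. So by \eqref{eq:orbit},
\[
\sum_{j=0}^{R_N-1}e_k(D^jx)
=\sum_{s=0}^{r-1}\ \sum_{m=0}^{N-1}e_{kD^s}(X_m)\,g_s(T^mb).
\]
As $kD^s\ne0$, Proposition~\ref{prop:lln} shows that the right hand side is
$o(N)$ for $\beta$-a.e.\ $b$. Given $M$, choose $N$ with
$R_N\le M<R_{N+1}$. Then $N\le M$ and $M-R_N<r$, and hence
$\sum_{j<M}e_k(D^jx)=o(M)$ for $\beta$-a.e.\ $b$. Weyl's criterion completes
the proof.
\end{proof}

\end{document}
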